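\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ser}[1]{#1\langle\!\langle X\rangle\!\rangle}
\newcommand{\sery}[1]{#1\langle\!\langle X,Y\rangle\!\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfm}{\mathsf{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the algebraic model of string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hochschild homology of a DG open Frobenius-like algebra is a
Batalin-Vilkovisky algebra, and its cyclic homology is a gravity algebra. For
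the forms and currents of a simply connected closed manifold these are the
algebras of Chas and Sullivan. A short proof of these theorems is given. The
loop product is identified without being computed: it is linear over Hochschild
cohomology, and is therefore determined by its unit. The Gerstenhaber and
Batalin-Vilkovisky identities are read off from one equation between
$3\times3$ matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is X.~Chen's model \cite{XC} for the string topology
of Chas and Sullivan \cite{CS}. Our aim is to prove its three main theorems with
very little calculation and very little input from rational homotopy theory.

Let $M$ be a closed oriented smooth manifold of dimension $n$, let $LM$ be its
free loop space, and put $\HH_*(LM)=H_{*+n}(LM;\Q)$. The model replaces $M$ by a
{\bf DG open Frobenius-like algebra} $(A,C,\iota)$. Here $A$ is the algebra of
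rational Whitney forms on a cubulation of $M$, $C$ is the coalgebra of currents,
and $\iota:A\to C$ is given by integration. The {\bf Hochschild homology}
$HH_*(C)$ is the homology of the cocyclic cobar complex
$\widehat{CC}_*(C)=C\hat\otimes\hat\Omega(C)$. It carries Connes' operator $B$,
and it inherits a product $\bullet$ from the quasi-isomorphic DG algebra
$A\hat\otimes\hat\Omega(C)$. The following are Theorems 1.1--1.3 of \cite{XC}.

\begin{theorem}[Gerstenhaber algebra, cf.\ Theorems \ref{gerst} and \ref{ident}]
For every DG open Frobenius-like algebra, $HH_*(C)$ is a Gerstenhaber algebra
with product $\bullet$. For a simply connected $M$ it is isomorphic to
$\HH_*(LM)$ with the loop product and the loop bracket.
\end{theorem}

\begin{theorem}[Batalin-Vilkovisky algebra, cf.\ Theorems \ref{bv} and \ref{ident}]
The operator $B$ makes this Gerstenhaber algebra a Batalin-Vilkovisky algebra,
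functorially. For a simply connected $M$ the isomorphism above carries the
rotation of loops to $B$.
\end{theorem}

\begin{theorem}[Gravity algebra, cf.\ Theorem \ref{grav}]
The cyclic homology of $C$ is a gravity algebra. For a simply connected $M$ it
is isomorphic to the gravity algebra of Chas and Sullivan on $H^{S^1}_*(LM;\Q)$.
\end{theorem}

The additive comparison with $LM$, circle action included, goes back to
K.-T.~Chen \cite{KTC} and Jones \cite{Jo}. The work lies in identifying the
product and in proving the Batalin-Vilkovisky identity.

The identification of the product is due to Cohen-Jones \cite{CJ} (see Moriya
\cite{Mo} for a detailed proof), Merkulov \cite{Mer} and
F\'elix-Thomas-Vigu\'e \cite{FTV}. The shortest proof of the Batalin-Vilkovisky
isomorphism known to us is that of F\'elix-Thomas \cite{FT}. They pass to a
finite dimensional Poincar\'e duality model, which exists by a theorem of
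Lambrechts-Stanley \cite{LS}, and describe concatenation and the Gysin map in
it. They treat the circle action on a Sullivan model, and they quote the
Batalin-Vilkovisky identity. Other approaches use shriek maps in derived
categories (Kuribayashi-Menichi-Naito \cite{KMN}), de Rham chains (Irie
\cite{Ir}) or configuration spaces (Naef-Willwacher \cite{NW}, and
Cieliebak-Volkov \cite{CV} for the equivariant operations). The algebraic
identity is proved by explicit homotopies in Tradler \cite{Tr} and in the
appendix of \cite{XC}. Menichi \cite{Men}, following Ginzburg, deduces it from
the Cartan calculus on Hochschild homology.

Our proof rests on two observations. First, $HH_*(C)$ is a free module of rank
one over the Hochschild cohomology $HH^*(A;A)$, and the generator is the unit of
the loop product. It is therefore enough to know that loop multiplication by a
fixed class is a module map, and this follows from the naturality of iterated
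integrals. Neither concatenation nor the Gysin map has to be described
algebraically. Second, the Batalin-Vilkovisky identity is the trace of the
homotopy which gives the Leibniz rule for the bracket. So a single lemma, whose
proof is one matrix multiplication, yields both.

We are not aware of an earlier proof along these lines, but the ingredients have
predecessors. Linearity over $H^*(M)$, and its consequence
$\alpha\cap y=(\alpha\cap[M])\bullet y$, are in Tamanoi \cite{Ta}; see also
\cite[\S8]{CS}. Linearity of the Gysin map over cochains is central to
\cite{KMN}, which is the work closest to our Section \ref{product}. The notation
of power series is K.-T.~Chen's \cite{KTC}. Its use with a trace follows Quillen
\cite{Qu}; see also Hamilton-Lazarev \cite{HL}. Lemma \ref{brace} is a form of
Gerstenhaber's homotopies \cite{Ge}, and differentiating by means of triangular
matrices is a device of noncommutative function theory \cite{Tay}.

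Apart from textbook material and the basic properties of the operations of
Chas and Sullivan, we quote only the de Rham theorem for polynomial forms and
Jones' Theorem \ref{jones}, which says nothing about products. No result of
\cite{XC} is used.

Section 2 sets up the algebra, and Section 3 the iterated integrals. The loop
product is identified in Section 4. Sections 5, 6 and 7 treat the Gerstenhaber,
Batalin-Vilkovisky and gravity structures. The last section records what the
argument gives when $M$ is not simply connected.

\section{Frobenius-like Algebras and the Cocyclic Cobar Complex}

Coefficients are rational, algebras have units, and complexes are graded
cohomologically. The graded dual of $N$ is $N^*$. All signs follow the Koszul
rule, including those in commutators, transposes, and cap and slant products. We
write $\equiv$ for equality modulo coboundaries.

\begin{definition}[Poincar\'e pair]
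A Poincar\'e pair $(A,t)$ consists of a commutative DG algebra $A$ and a cycle
$t\in C:=A^*$ of some degree $-n$, such that $\iota:A\to C$, $a\mapsto at$, is a
quasi-isomorphism.
\end{definition}

The space $C$ is an $A$-bimodule and a complete coalgebra, with counit
$\varepsilon(c)=c(1)$. By Poincar\'e duality, the Whitney forms with $t=\int_M$
are an example. Lemma \ref{general} will show that every DG open Frobenius-like
algebra reduces to such a pair.

Choose a homogeneous basis $\{a_i\}$ of $A$ with $a_0=1$, and noncommuting
variables $X_i,Y_i$ of degree $1-|a_i|$. For a DG $A$-bimodule $N$, let
$\sery N$ be the graded space whose homogeneous elements are the possibly
infinite sums $\sum_w n_ww$ over words $w$. Let $\ser N$ be the part without
$Y$. Variables commute with coefficients up to the Koszul sign, and operators
act on series term by term. Put
\[
\theta=\sum_i a_iX_i,\qquad \eta=\sum_i a_iY_i .
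\]
Both have degree one. Every $u\in\sery A$ is uniquely $\sum a_iu_i$ with scalar
series $u_i$, and each word occurs in only finitely many $u_i$. Hence there is a
unique derivation $D_u$ from series in $X$ to series in $X,Y$, linear over the
coefficients, with
\[
D_u\theta=u .
\]
Its degree is $|u|-1$. In the same way, let $\partial$ be the derivation which
is the given differential on coefficients and satisfies
\[
\partial\theta=-\theta^2,\qquad \partial\eta=-[\theta,\eta].
\]
Set $\delta=\partial+[\theta,\,\cdot\,]$. Then $\partial^2$ kills $\theta$ and
$\eta$, so $\partial^2=0$ and $\delta^2=0$. Moreover $\delta\eta=0$, and
evaluation on $\theta$ shows that
\begin{equation}\label{dD}
[\partial,D_u]=D_{\delta u}.
\end{equation}

The complex $(\ser N,\delta)$ is the Hochschild cochain complex $C^*(A;N)$. We
use the following standard facts about it \cite[Chapter 1]{Lo}. It preserves
quasi-isomorphisms in $N$. The complex $\ser{N^*}$ is dual to the Hochschild
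chain complex $\bigoplus_kN\otimes A[1]^{\otimes k}$. The series without $X_0$
form the normalized subcomplex, which has the same homology.

For $N=C$ the normalized complex is $\widehat{CC}_*(C)$. For $N=A$ it is
$A\hat\otimes\hat\Omega(C)$, whose product is the multiplication of series. Thus
$f\mapsto ft$ is an isomorphism $HH^*(A;A)\to HH_*(C)$, and
\begin{equation}\label{bullet}
(ft)\bullet(gt)=fg\,t .
\end{equation}
As an algebra, $HH_*(C)$ is graded by the degree of $f$.

Let $\mathcal Z$ be the space of scalar series in cyclic words containing
exactly one letter $Y_i$; rotating a word introduces the Koszul sign. For
$\psi\in\sery C$ linear in $Y$, define $\tr\psi\in\mathcal Z$ by applying
$\varepsilon$ to the coefficients and reading the words cyclically. Then $\tr$
kills the commutator of an $A$-valued series with a $C$-valued one, so
$\tr\delta=\partial\tr$. Each of our cyclic words has exactly one rotation that
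begins with its $Y$. Therefore
\begin{equation}\label{cyc}
\ser C\longrightarrow\mathcal Z,\qquad \varphi\longmapsto\tr(\eta\varphi),
\end{equation}
is a bijection, and it anticommutes with the differentials. {\bf Connes'
operator} is defined by
\begin{equation}\label{B}
\tr(\eta\,B\varphi)=\tr(D_\eta\varphi).
\end{equation}
That is, $B$ applies $\varepsilon$ to the coefficient, makes one letter the new
coefficient in all possible ways, and reads the other letters cyclically from
there. We have $\delta B=-B\delta$, because $[\partial,D_\eta]=0$ and
$D_\eta[\theta,\varphi]$ is a sum of commutators. If $\varphi$ is normalized,
then so is $B\varphi$, and $Y_0$ does not occur in \eqref{B}. So $\varepsilon$
kills the coefficients of $B\varphi$, and $B^2\varphi=0$.

We now turn to the general definition in \cite[\S2]{XC}. A DG open
Frobenius-like algebra $(A',C,\iota')$ consists of a commutative DG algebra
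$A'$, a complete cocommutative counital DG coalgebra $C$ over $A'$, and a
quasi-isomorphic embedding $\iota':A'\to C$ of $A'$-modules whose image is a
subcomodule. Completeness means that $C=A^*$, where $A$ is the commutative DG
algebra of continuous linear forms on $C$. Comodules over $C$ are then
$A$-modules, and $A'\hat\otimes\hat\Omega(C)$ is the normalized part of
$\ser{A'}$.

\begin{lemma}\label{general}
In this situation $(A,t)$, with $t=\iota'(1)$, is a Poincar\'e pair. The product
induced on $HH_*(C)$ by $A'\hat\otimes\hat\Omega(C)$ is \eqref{bullet}.
\end{lemma}

\begin{proof}
The coproduct is $A'$-linear, so each $a'\in A'$ acts on $A^*$ by a continuous
$A$-linear map. Such a map is multiplication by an element $\kappa(a')\in A$.
Hence $\iota'=\iota\kappa$, and $H(\iota):H(A)\to H(A)^*$ is onto. This map is
adjoint to a graded symmetric form, so its kernel is annihilated by its image.
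It is therefore bijective.

The image of $\iota'$ is an $A$-submodule containing $t$, so $\iota=\iota'\rho$
for a quasi-isomorphism $\rho:A\to A'$. Since the two actions on $C$ commute,
$\iota'(\rho(a)\rho(b))=\rho(a)\cdot bt=abt$. Thus $\rho$ is multiplicative, and
so is the induced map $\ser A\to\ser{A'}$ over $\ser C$.
\end{proof}

From now on we work with Poincar\'e pairs. A map of Frobenius algebras which
preserves all the structure is invertible, so we take as morphisms the
quasi-isomorphisms that preserve $t$.

\begin{lemma}[Functoriality]\label{inv}
Let $(A,t)$ and $(A',t')$ be Poincar\'e pairs, and let $\phi:A\to A'$ be a
quasi-isomorphism of DG algebras with $\phi^*t'=t$. Then
$\phi^*:\widehat{CC}_*(C')\to\widehat{CC}_*(C)$ is a quasi-isomorphism which
commutes with $B$ and preserves $\bullet$ on homology.
\end{lemma}

\begin{proof}
The first two assertions are the usual invariance of the Hochschild complex. For
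the third, consider the maps of DG algebras
\[
C^*(A;A)\longrightarrow C^*(A;A')\longleftarrow C^*(A';A').
\]
The bimodule map $a'\mapsto\phi^*(a't')$ induces a quasi-isomorphism from the
middle term to $C^*(A;C)$. The two composites are $f\mapsto ft$ and
$f'\mapsto\phi^*(f't')$. So both products agree with that of the middle term.
\end{proof}

\section{Iterated Integrals and the Free Loop Space}

For a space $V$, let $A(V)$ be Sullivan's algebra of rational polynomial forms
on the singular simplices of $V$. For a pair, put
$A(V,V')=\ker(A(V)\to A(V'))$. Integration is a natural quasi-isomorphism from
$A(V,V')$ to the singular cochains $S^*(V,V')$, and the product of forms induces
the cup product \cite[\S10]{FHT}.

Let $K$ be the barycentric subdivision of the cubulation of $M$. Both $A(M)$ and
the Whitney forms restrict to the polynomial forms on $K$. These restrictions
preserve $\int_M$, and they are quasi-isomorphisms by the de Rham theorems
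\cite[\S10]{FHT} and \cite[Theorem 4.1]{CP}. By Lemma \ref{inv} we may therefore
take $A=A(M)$ and $t=\int_M$ whenever a manifold is discussed.

A {\bf space over $M\times M$} is a space $V$ with two maps $p_0,p_1:V\to M$.
Put
\[
\LL(V)=\{(v,\gamma)\in V\times M^{[0,1]}:\ \gamma(0)=p_0(v),\ \gamma(1)=p_1(v)\}.
\]
For $V=M$ with $p_0=p_1=\mathrm{id}$ this is $LM$. We let $A$ act on $A(V,V')$
through $p_0$ on the right and through $p_1$ on the left. The Hochschild
homology of $A$ with coefficients in this bimodule is denoted by $F(V,V')$.

Write $\Delta^k=\{0\le s_1\le\dots\le s_k\le1\}$, and define
\[
e_k:\LL(V)\times\Delta^k\to V\times M^k,\qquad
(v,\gamma,s)\mapsto(v,\gamma(s_1),\dots,\gamma(s_k)).
\]
These maps form a map of cosimplicial spaces, where the cofaces on the right
insert $p_0(v)$, repeat a point, or insert $p_1(v)$. So we obtain a chain map on
the Hochschild chain complex by pulling back along $e_k$, integrating, and
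taking the slant product with $\Delta^k$. Explicitly,
\[
I(\omega[b_1|\cdots|b_k])(\sigma)=
\pm\int_{\sigma\times\Delta^k}e_k^*(\omega\times b_1\times\dots\times b_k),
\]
where $\sigma\times\Delta^k$ is the shuffle product. It induces
$I:F(V,V')\to H^*(\LL(V),\LL(V'))$.

\begin{lemma}\label{nat}
Let $z\in F(V)$.
\begin{enumerate}
\item $I$ is natural for maps of pairs over $M\times M$.
\item Let $(W,W')$ be any pair and $\zeta\in A(W,W')$ a closed form. Regard
$W\times V$ as a space over $M\times M$ through $V$, so that
$\LL(W\times V)=W\times\LL(V)$. Then $I(\zeta\times z)=[\zeta]\times I(z)$.
\item If $\tau\in A(V,V')$ is closed, then $I(\tau z)=\pi^*[\tau]\cup I(z)$,
where $\pi:\LL(V)\to V$ is the projection.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear from the formula. For (2), the homology of
$(W,W')\times\LL(V)$ is spanned by products $y\times c$ of a relative cycle and
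a cycle. The shuffle product is associative, so by Fubini's theorem the two
sides take the same value on $y\times c$. For (3), apply (2) with
$(W,W')=(V,V')$, and pull back along the diagonal $(V,V')\to(V,V')\times V$.
\end{proof}

\begin{theorem}[Jones {\cite[\S\S3--6]{Jo}}]\label{jones}
Let $T$ be the direct sum total complex of the cyclic cochain complex
$k\mapsto S^*(M^{k+1})$. Define $\psi:T\to S^*(LM)$ by
$\psi(c)=e_k^*c/\Delta^k$. On cohomology, $\psi$ carries Connes' operator to the
rotation operator. If $M$ is simply connected, then $\psi$ is a
quasi-isomorphism, and it extends to an isomorphism from Connes' exact sequence
for the negative cyclic homology of $T$ to the Gysin sequence for
$H^*_{S^1}(LM)$.
\end{theorem}

Let $\Phi:H_*(LM)\to HH_*(C)$ be the transpose of $I:F(M)\to H^*(LM)$, and let
$J$ be the rotation operator on $H_*(LM)$. Up to a global sign, \eqref{B} is the
transpose of Connes' operator on Hochschild chains. We orient $S^1$ so that this
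sign does not appear below.

\begin{corollary}\label{additive}
We have $\Phi J=B\Phi$. If $M$ is simply connected, then $\Phi$ is bijective.
\end{corollary}

\begin{proof}
The maps $A^{\otimes(k+1)}\to A(M^{k+1})\to S^*(M^{k+1})$ are
quasi-isomorphisms. Because forms are graded commutative, these maps commute
strictly with faces, degeneracies and cyclic permutations. They give a
quasi-isomorphism from the Hochschild chain complex to $T$ which commutes with
Connes' operator. Its composite with $\psi$ is $I$. Now dualize, using that
$H^*(LM)$ is of finite type when $M$ is simply connected.
\end{proof}

The comparison of $T$ with the Hochschild complex of singular cochains, where
\cite{Jo} has a gap that was filled in \cite{Un}, is not needed here.

\section{The Loop Product}\label{product}

We use the usual description of the loop product by the Thom class \cite{CJ},
with the signs of \cite[\S3]{Ta}. Let $O\subset M\times M$ be an open tubular
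neighbourhood of the diagonal, and let $\tilde O\subset LM\times LM$ be its
preimage under the base point map. Write $Q=LM\times_MLM$, and let $\mu:Q\to LM$
be concatenation. For homogeneous $x\in H_*(LM)$, the map $y\mapsto x\bullet y$
is the transpose of
\begin{equation}\label{top}
\begin{split}
H^*(LM)&\xrightarrow{\mu^*}H^*(Q)\xleftarrow{\cong}H^*(\tilde O)
\xrightarrow{\text{Thom}}H^*(\tilde O,\tilde O\setminus Q)\\
&\xleftarrow{\cong}H^*(LM^2,LM^2\setminus Q)\longrightarrow H^*(LM^2)
\xrightarrow{\ x\ }H^*(LM),
\end{split}
\end{equation}
up to a sign depending only on $n$ and $|x|$. The third map is the cup product
with the Thom class pulled back from $O$. The last map evaluates the first
factor on $x$. The class $[M]$ of constant loops is the unit
\cite[Lemma 3.3]{Ta}.

\begin{lemma}[Linearity]\label{linear}
For each homogeneous $x\in H_*(LM)$ there is an endomorphism $\Lambda_x$ of
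$HH_*(C)$ which commutes with right multiplication by $HH^*(A;A)$ and satisfies
$\Phi(x\bullet y)=\Lambda_x\Phi(y)$ for all $y$.
\end{lemma}

\begin{proof}
Consider the following spaces over $M\times M$, where $*$ denotes concatenation
of paths.
\[
\begin{array}{l|l|l}
V&(p_0,p_1)&\LL(V)\\ \hline
P=M^{[0,1]}&(\alpha(1),\alpha(0))&LM,\text{ by }(\alpha,\gamma)\mapsto\alpha*\gamma\\
Z=LM\times M&(m,m)&LM\times LM\\
U=\{(\alpha,m)\in Z:(\alpha(0),m)\in O\}&(m,m)&\tilde O\\
Z_0=\{(\alpha,m)\in Z:\alpha(0)=m\}&(m,m)&Q
\end{array}
\]
There are maps over $M\times M$
\[
M\longrightarrow P\longleftarrow Z_0\subset U\subset Z .
\]
The first is the inclusion of the constant paths, and the second sends
$(\alpha,m)$ to $\alpha$. The functor $\LL$ turns the first into a self-map of
$LM$ homotopic to the identity, and the second into $\mu$.

Let $\tau\in A(U,U\setminus Z_0)$ be a closed form representing the Thom class
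pulled back from $O$. Identify $H^*(LM)$ with a space of closed forms
representing it. We get a zigzag of maps of DG $A$-bimodules
\begin{equation}\label{zig}
\begin{split}
A\xleftarrow{\simeq}A(P)&\longrightarrow A(Z_0)\xleftarrow{\simeq}A(U)
\xrightarrow{\ \tau\ }A(U,U\setminus Z_0)\\
&\xleftarrow{\simeq}A(Z,Z\setminus Z_0)\longrightarrow A(Z)
\xleftarrow{\simeq}H^*(LM)\otimes A\xrightarrow{x\otimes1}A .
\end{split}
\end{equation}
The four backward arrows are quasi-isomorphisms. For the first, $M\to P$ is a
homotopy equivalence. For the second, so is $Z_0\subset U$, because the map
$(\alpha,m)\mapsto(\alpha(0),m)$ is a fibration. The third is excision. The
fourth is the K\"unneth map, and $H^*(M)$ is finite dimensional.

Take Hochschild homology with coefficients in \eqref{zig} and invert the
backward arrows. This gives an endomorphism of $F(M)$, and $I$ intertwines it
with \eqref{top}. Indeed, Lemma \ref{nat}(3) applies to the arrow $\tau$, Lemma
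\ref{nat}(2) to the last two arrows, and Lemma \ref{nat}(1) to all the others.
So the transpose $\Lambda_x$ of this endomorphism, with the appropriate sign,
satisfies $\Phi(x\bullet y)=\Lambda_x\Phi(y)$.

Finally, the transpose of a bimodule map $N\to N'$ acts on the coefficients
only, so $\ser{N'^*}\to\ser{N^*}$ commutes with right multiplication by
$\ser A$. On homology, $\Lambda_x$ is a composite of such maps and of inverses
of such maps.
\end{proof}

\begin{theorem}[Identification of the product]\label{mult}
We have $\Phi[M]=t$ and $\Phi(x\bullet y)=\Phi(x)\bullet\Phi(y)$.
\end{theorem}

\begin{proof}
On constant loops $e_k$ does not depend on the point of $\Delta^k$, so the
iterated integrals with $k>0$ vanish there. Hence $\Phi[M]=t$.

Write $\Phi(x)=ft$ and $\Phi(y)=gt$ with $f,g\in HH^*(A;A)$. Since $[M]$ is the
unit, $\Lambda_x(t)=\Phi(x\bullet[M])=ft$. As $gt=(-1)^{n|g|}tg$, we get
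\[
\Phi(x\bullet y)=\Lambda_x(gt)=(-1)^{n|g|}\Lambda_x(t)\,g
=(-1)^{n|g|}ftg=fg\,t.\qedhere
\]
\end{proof}

\section{The Gerstenhaber Algebra}

Let $(A,t)$ be any Poincar\'e pair. To check a multilinear identity which obeys
the Koszul rule, we may prescribe the degrees of its inputs (the ``even rules''
of \cite{DM}). To do so, adjoin to $\Q$ one free graded commutative scalar of
suitable degree for each input, and multiply the input by it. The original
identity is the coefficient of the product of these scalars. In this section and
the next we give all inputs degree one.

\begin{lemma}\label{brace}
Let $f\in\ser A$ and $u,v\in\sery A$ be cocycles of degree one. Then
\begin{gather}
uf+fu=-\delta(D_uf),\label{b1}\\
D_{uv}f=u\,D_vf+(D_uf)\,v+\delta h\label{b2}
\end{gather}
for a series $h$ which depends bilinearly on $u$ and $v$. If $u$ has no $Y$ and
$v$ is linear in $Y$, then $h$ is linear in $Y$.
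\end{lemma}

\begin{proof}
Write the matrix $\Theta$ below as $\sum a_i\Theta_i$, where the $\Theta_i$ are
matrices of scalar series. For a series $g$ in $X$, let $g(\Theta)$ be the
result of substituting $\Theta_i$ for $X_i$. Then
\[
\Theta=\begin{pmatrix}\theta&u&0\\0&\theta&v\\0&0&\theta\end{pmatrix},
\qquad
f(\Theta)=\begin{pmatrix}f&D_uf&h\\0&f&D_vf\\0&0&f\end{pmatrix},
\]
and this defines $h$. Since $\delta u=\delta v=0$, we have
$\partial\Theta+\Theta^2=uv\,E_{13}$, where $E_{13}$ is the elementary matrix.

The map $g\mapsto\partial(g(\Theta))-(\partial g)(\Theta)$ is a derivation along
the substitution. It vanishes on coefficients and sends $\theta$ to
$uv\,E_{13}$. Each $g(\Theta)$ is triangular with diagonal entries $g$, so this
derivation sends $f$ to $(D_{uv}f)E_{13}$. As $\partial f=-\theta f-f\theta$, we
obtain
\[
\partial(f(\Theta))+\Theta f(\Theta)+f(\Theta)\Theta=(D_{uv}f)\,E_{13}.
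\]
The entry $(1,2)$ is \eqref{b1}, and the entry $(1,3)$ is \eqref{b2}.
\end{proof}

For $f,g\in\ser A$ of arbitrary degrees, the Gerstenhaber bracket is
\[
\{f,g\}=(-1)^{(|f|-1)(|g|-1)}D_gf-D_fg .
\]
It is the commutator of the operation which inserts $g$ into $f$, denoted $f*g$
in \cite{XC}.

\begin{theorem}[Gerstenhaber algebra]\label{gerst}
With this bracket, $HH_*(C)\cong HH^*(A;A)$ is a Gerstenhaber algebra.
\end{theorem}

\begin{proof}
The product is graded commutative by \eqref{b1}. Evaluation on $\theta$ gives
$[D_f,D_g]=-D_{\{f,g\}}$. Together with \eqref{dD}, this shows that
$f\mapsto-D_f$ embeds $(\ser A,\{\,,\},\delta)$, with its degrees lowered by
one, in the DG Lie algebra of derivations. So $\{\,,\}$ induces a graded Lie
bracket on homology. Finally, for cocycles $f,u,v\in\ser A$ of degree one,
\eqref{b2} gives the Leibniz rule:
\[
\{f,uv\}=D_{uv}f-(D_fu)v-u\,D_fv\equiv\{f,u\}v+u\{f,v\}.\qedhere
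\]
\end{proof}

\section{Connes' Operator and the Batalin-Vilkovisky Algebra}

Transport $B$ to an operator $\Delta$ on $HH^*(A;A)$ by the rule
$B(ft)=(\Delta f)t$. It has degree $-1$ and square zero. For a cocycle $f$, we
also write $\Delta f$ for any cocycle in the resulting class.

\begin{theorem}[Batalin-Vilkovisky algebra]\label{bv}
In $HH^*(A;A)$,
\begin{equation}\label{BV}
\{f,g\}=(-1)^{|f|}\bigl(\Delta(fg)-(\Delta f)g\bigr)-f\,\Delta g .
\end{equation}
Hence $(HH_*(C),\bullet,B)$ is a Batalin-Vilkovisky algebra. It is functorial in
$(A,t)$, and its underlying Gerstenhaber algebra is that of Theorem \ref{gerst}.
\end{theorem}

\begin{proof}
For $w\in\sery A$ linear in $Y$, put $\av w=\tr(wt)$. This is a graded trace,
and $\av{\delta w}=\partial\av w$. Let $f,g$ be cocycles of degree one. By
\eqref{B},
\begin{equation}\label{def}
\av{D_\eta f}=\tr\bigl(\eta\,B(ft)\bigr)\equiv\av{\eta\,\Delta f}.
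\end{equation}
The derivation with $\theta\mapsto0$ and $\eta\mapsto g\eta$, linear over the
coefficients, acts on cyclic words and commutes with $\tr$. It sends $D_\eta f$
to $D_{g\eta}f$. Apply it to the equality in \eqref{def}. Since $g\eta$ is a
cocycle,
\[
\av{D_{g\eta}f}=\tr\bigl(g\eta\,B(ft)\bigr)\equiv\av{g\eta\,\Delta f}.
\]
Hence the trace of \eqref{b2}, for $u=g$ and $v=\eta$, reads
\[
\av{g\eta\,\Delta f}\equiv\av{g\,D_\eta f}+\av{(D_gf)\,\eta}.
\]
In each of the three terms move the first factor to the end. This exchanges two
odd elements each time, so
\begin{equation}\label{half}
\av{(D_\eta f)\,g}\equiv\av{\eta\,((\Delta f)g-D_gf)}.
\end{equation}
Now use \eqref{def} for the cocycle $fg$, and \eqref{half} for both $(f,g)$ and
$(g,f)$:
\begin{align*}
\av{\eta\,\Delta(fg)}&\equiv\av{D_\eta(fg)}=\av{(D_\eta f)\,g}-\av{(D_\eta g)\,f}\\
&\equiv\av{\eta\,((\Delta f)g-(\Delta g)f-\{f,g\})}.
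\end{align*}
The map $f\mapsto\av{\eta f}$ is injective on homology, by \eqref{cyc} and the
definition of a Poincar\'e pair. Also $(\Delta g)f\equiv f\,\Delta g$. This
proves \eqref{BV}. Functoriality is Lemma \ref{inv}.
\end{proof}

\begin{theorem}[Comparison with string topology]\label{ident}
If $M$ is simply connected, then $\Phi:\HH_*(LM)\to HH_*(C)$ is an isomorphism
of Batalin-Vilkovisky algebras. In particular, $\HH_*(LM)$, $HH_*(C)$ and
$HH^*(A;A)$ are isomorphic as Gerstenhaber algebras.
\end{theorem}

\begin{proof}
By Corollary \ref{additive} and Theorem \ref{mult}, $\Phi$ is an isomorphism of
algebras which carries $J$ to $B$. The loop bracket is given by formula
\eqref{BV} with $J$ in place of $\Delta$ \cite[\S5]{CS}, so $\Phi$ preserves it
as well.
\end{proof}

\section{Cyclic Homology and the Gravity Algebra}

The passage to the equivariant theory is the formal argument of Getzler
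\cite{Get} and Chas-Sullivan \cite[\S6]{CS}. The {\bf cyclic homology}
$CH_*(C)$ is the homology of $\bigoplus_{j\ge0}\widehat{CC}_*(C)u^j$. Here $u$
has degree $-2$, and the differential is $\delta+u^{-1}B$, with negative powers
of $u$ set to zero. Connes' exact sequence contains the maps
\begin{align*}
\sfe&:HH_*(C)\to CH_*(C),&z&\mapsto zu^0,\\
\sfm&:CH_*(C)\to HH_*(C),&\textstyle\sum z_ju^j&\mapsto Bz_0 .
\end{align*}
They satisfy $\sfm\sfe=B$ and $\sfe\sfm=0$. By Lemma \ref{inv} and the
filtration by powers of $u$, the sequence is invariant under morphisms of
Poincar\'e pairs.

Regrade $CH_*(C)$ so that $\sfm$ has degree zero, and define graded symmetric
operations of degree $-1$ by
\[
c_k(\alpha_1,\dots,\alpha_k)=\sfe(\sfm\alpha_1\bullet\dots\bullet\sfm\alpha_k).
\]
Note that $c_1=0$. The skew-symmetric brackets of \cite{XC} correspond to these
under a shift of degree by one. In the symmetric convention, the relations of a
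{\bf gravity algebra} are, for $k\ge3$ and any list
$\beta=(\beta_1,\dots,\beta_l)$ with $l\ge0$,
\begin{multline}\label{gr}
\sum_{i<j}\pm\,c_{k+l-1}\bigl(c_2(\alpha_i,\alpha_j),\alpha_1,\dots,
\widehat{\alpha_i},\dots,\widehat{\alpha_j},\dots,\alpha_k,\beta\bigr)\\
=c_{l+1}\bigl(c_k(\alpha_1,\dots,\alpha_k),\beta\bigr).
\end{multline}
The sign is the Koszul sign of the permutation of the $\alpha$'s.

\begin{theorem}[Gravity algebra]\label{grav}
The operations $c_k$ make $CH_*(C)$ a gravity algebra. For a simply connected
$M$ it is isomorphic to that of Chas and Sullivan on $H_*^{S^1}(LM)$.
\end{theorem}

\begin{proof}
We may take all inputs even. Put $x_i=\sfm\alpha_i$, so that $Bx_i=0$. By
\eqref{BV},
\[
B(x_1\cdots x_k)=B(x_1\cdots x_{k-1})\,x_k+\{x_1\cdots x_{k-1},x_k\},
\qquad \{x_i,x_k\}=B(x_ix_k).
\]
The Leibniz rule and induction on $k$ give
\[
B(x_1\cdots x_k)=\sum_{i<j}B(x_ix_j)\,x_1\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots x_k .
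\]
Multiply by $\sfm\beta_1\cdots\sfm\beta_l$ and apply $\sfe$. Since
$B=\sfm\sfe$, the result is \eqref{gr}.

Let $M$ be simply connected, and let $R$ be the normalized Hochschild chain
complex of $A$. Its homology is of finite type, so $R\to R^{**}$ is a
quasi-isomorphism. The dual of the complex defining $CH_*(C)$ is the negative
cyclic complex of $R^{**}$, which therefore computes the negative cyclic
homology of $A$. By Theorem \ref{jones} and the proof of Corollary
\ref{additive}, $\Phi$ extends to an isomorphism from the homology Gysin
sequence of $LM$ to Connes' sequence of $C$. The operations of Chas and Sullivan
are defined by the same formula as $c_k$, using the loop product and the two
corresponding maps of the Gysin sequence. So they agree by Theorem \ref{mult}.
\end{proof}

\section{Manifolds That Are Not Simply Connected}

In the proof of Theorem \ref{ident}, simple connectivity served only to make
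$\Phi$ bijective. The same proof therefore gives the following statement; for
real coefficients compare \cite{Ir}.

\begin{corollary}
For every closed oriented smooth manifold $M$, the map
$\Phi:\HH_*(LM)\to HH_*(C)$ is a homomorphism of Batalin-Vilkovisky algebras.
\end{corollary}

In general $\Phi$ is not bijective. The last section of \cite{XC} sketches a
different complex for this case, built on the universal covering. That complex
does not enter the three theorems proved here, and we make no claim about it.

\end{document}
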